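\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\sgn}{sgn}

\title{Planar Graphs Have Bounded Obstacle Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{obstacle number} of a graph $G$ is the least number of connected plane sets that block every non-edge, and no edge, in some straight-line drawing of $G$.

We prove that the obstacle number of planar graphs is bounded by an absolute constant. This answers a question posed by Mukkamala, Pach, \& P\'alv\"olgyi and taken up by Berman \textit{et al.} and by Gimbel, Ossona de Mendez, \& Valtr. The best previous upper bound was linear in the number of vertices. More generally, we prove that the obstacle number is bounded on the graphs that embed in any fixed surface.

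The proof is constructive. It combines a fixed geometric configuration with a recursive labelling of the vertices of a triangulation.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. Draw a graph $G$ in the plane with straight edges, which are allowed to cross, and regard each pair of distinct nonadjacent vertices as a segment, called a \emph{non-edge}. An \emph{obstacle} is a connected set disjoint from the drawing. The drawing and a family of obstacles form an \emph{obstacle representation} of $G$ if each non-edge meets some obstacle. The \emph{obstacle number} $\obs(G)$, introduced by Alpert, Koch, \& Laison~\cite{AKL}, is the smallest number of obstacles in such a representation.

Balko, Cibulka, \& Valtr~\cite{BCV} showed that a graph of order $n$ has obstacle number $O(n\log n)$, and Balko \textit{et al.}~\cite{Balko} showed that some graphs need $\Omega(n/\log\log n)$ obstacles.

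Planar graphs have received particular attention. Alpert, Koch, \& Laison proved that one obstacle suffices for an outerplanar graph, and asked whether the same holds for all planar graphs. Berman, Chappell, Faudree, Gimbel, Hartman, \& Williams~\cite{Berman} showed that it does not: the icosahedron has obstacle number $2$. They conjectured that two obstacles always suffice. However, it was not known whether \emph{any} constant suffices. This question appears in Mukkamala, Pach, \& P\'alv\"olgyi~\cite{MPP}, and again in~\cite{Berman} and~\cite{GOV}.

\begin{question}\label{Q:main}
Is there a constant $h$ such that $\obs(G)\le h$ for every planar graph $G$?
\end{question}

One obstacle is known to suffice for bipartite planar graphs, by Gimbel, Ossona de Mendez, \& Valtr~\cite{GOV}, and for graphs of treewidth at most $2$, by Firman \textit{et al.}~\cite{Firman}. For a general planar graph of order $n\ge4$, the best earlier upper bound that we know of is $n-3$, also from~\cite{GOV}. That paper shows that $n-3$ is best possible if edges may not cross.

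We answer Question~\ref{Q:main} affirmatively, and we do so on every surface.

\begin{theorem}\label{T:main}
There is an absolute constant $h$ such that every planar graph has obstacle number at most $h$. More generally, every graph of Euler genus $g$ has obstacle number at most $h^{g+1}$.
\end{theorem}

Our constant is enormous. The proof gives $h=2^{2^{25}}$, and we have not tried to reduce it.

The idea is as follows. Suppose that two parallel rows of points see each other only through a narrow slit. In suitable coordinates, a point $x$ of one row sees a point $x'$ of the other exactly when $x'$ is close to $\gamma x$, where $\gamma$ depends on the position of the slit. For $\gamma=1/M$ this says that $x'$ arises from $x$ by deleting the last digit in base $M$. So if the digits record a path from the root of a tree, one slit can join any number of vertices to their parents. A planar graph has a tree-like decomposition, but its edges may lead to arbitrarily remote ancestors, and each distance would need a slit of its own. We therefore shorten the digit strings repeatedly along separating paths. A vertex on such a path uses both of its degrees of freedom in the plane, showing a long string to some of its neighbors and a short string to the others.

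In Section~\ref{S:clusters} we give a sufficient condition for a drawing with few tight clusters to need few obstacles. Its starting point is the concurrency of segments joining two evenly spaced rows of points, which is also the basis of the constructions in~\cite{BCV}.

In Section~\ref{S:ports} we construct the $252$ locations near which all vertices will be placed.

In Section~\ref{S:split} we show how to split a triangulated disc. Here we adapt the use of Sperner's Lemma and breadth-first search due to Pilipczuk \& Siebertz~\cite{PS}, and the tripods of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, \& Wood~\cite{DJMMUW}.

In Section~\ref{S:label} we assign locations and digit strings to the vertices, and in Section~\ref{S:proof} we turn these into a drawing and prove Theorem~\ref{T:main}.

Some authors require the vertices to be in general position and the obstacles to be disjoint simple polygons. The following observation lets us ignore these requirements.

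\begin{observation}\label{O:thicken}
Suppose that the vertices of $G$ are placed at distinct points, and that $k$ compact connected sets avoid all vertices and edges and together meet every non-edge. Then $G$ has an obstacle representation with no three vertices collinear and with at most $k$ obstacles, which are disjoint simple polygons.
\end{observation}

Indeed, replace each set by a small connected polygonal neighborhood, merge those that meet, and open any holes by narrow channels that spare one interior point on each non-edge. The vertices may then be perturbed freely.

\section{Clustered Drawings}\label{S:clusters}

For $s,t\in\RR^2$ we write $[s,t]=s_1t_2-s_2t_1$. Given a partition of the vertex set of a graph, we call two classes \emph{linked} if some edge joins them.

\begin{lemma}\label{L:clusters}
Let $V_1,\dots,V_k$ be a partition of $V(G)$ into independent sets. Let $c_1,\dots,c_k$ be distinct points, and let $z_v\in\RR^2$ for each vertex $v$. For $v\in V_i$ put $f_{ij}(v)=[z_v,c_j-c_i]$. Suppose that the following hold.
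\begin{enumerate}[(a)]
\item Each $V_i$ has a linear order along which $f_{ij}$ is strictly increasing for every class $V_j$ linked to $V_i$.
\item For each linked pair $V_i,V_j$ there are $\alpha,\beta>0$ such that, for $u\in V_i$ and $v\in V_j$, the number $|\alpha f_{ij}(u)-\beta f_{ji}(v)|$ is less than $1$ if $uv$ is an edge and greater than $1$ otherwise.
\end{enumerate}
Then $\obs(G)\le k^2$.
\end{lemma}

\begin{proof}
The hypotheses consist of finitely many strict inequalities, so we may assume that no three of the $c_i$ are collinear. For each linked pair we may also perturb $\alpha$ and $\beta$ so that
\[
m_{ij}=\frac{\alpha c_i+\beta c_j}{\alpha+\beta}
\]
lies on no other segment spanned by $c_1,\dots,c_k$. For an unlinked pair, let $m_{ij}$ be any interior point of $c_ic_j$ with this property. Place each $v\in V_i$ at $c_i+\eta z_v$, where $\eta>0$ is small.

Consider a linked pair, and put $d=c_j-c_i$. Let $L$ be the line through $m_{ij}$ perpendicular to $d$, with the coordinate
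\[
\varphi(y)=(\alpha+\beta)[y-m_{ij},d]/\eta .
\]
The segment from $u\in V_i$ to $v\in V_j$ has direction $d+O(\eta)$ and contains the point
$m_{ij}+\eta(\alpha z_u+\beta z_v)/(\alpha+\beta)$.
It therefore crosses $L$ at a point where
\[
\varphi=\alpha f_{ij}(u)-\beta f_{ji}(v)+O(\eta).
\]
Fix a large constant $R$. By (b), for small $\eta$ the two segments of $L$ given by $1\le|\varphi|\le R$ meet all non-edges between $V_i$ and $V_j$, and none of the edges between them. For an unlinked pair, a single perpendicular segment of length $O(\eta)$ through $m_{ij}$ does the same.

Next we block the non-edges within a class $V_i$ having at least two vertices. Suppose first that $V_i$ is linked to some class. The vectors $d$ with $[z_v-z_u,d]>0$ for all $u<v$ in $V_i$ form an open convex cone. By (a) it contains $c_j-c_i$ whenever $V_j$ is linked to $V_i$. Choose a closed convex cone $Q$ that has these vectors in its interior and, apart from its apex, lies in the open cone. Put
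\[
X=\bigcup_{v\in V_i}(z_v+Q).
\]
For small $\eta$, the set $c_i+\eta X$ contains the vertices of $V_i$ and all edges incident with them.

The complement of $X$ is open and connected. To see this, fix a nonzero $d\in Q$. A ray with direction $-d$ that starts outside $X$ stays outside $X$, and all such rays enter a common half-plane disjoint from $X$. Moreover, $z_v-z_u\notin Q$ for all distinct $u,v\in V_i$. Hence the interior points of the segment $z_uz_v$ close to $z_u$ lie outside $X$. So there is a compact connected set $O$, disjoint from $X$, that meets all the segments $z_uz_v$. We use $c_i+\eta O$ as an obstacle. If $V_i$ is linked to no class, then its vectors $z_v$ are unconstrained; we take them to be distinct and argue in the same way with $X=\{z_v:v\in V_i\}$.

As $\eta\to0$, each obstacle shrinks to its point $m_{ij}$ or $c_i$. For small $\eta$ it therefore also avoids all the vertices and edges not considered in its construction. We have used at most $2\binom k2+k=k^2$ obstacles, and Observation~\ref{O:thicken} applies.
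\end{proof}

\section{Sites and Ports}\label{S:ports}

Fix $0<\eps<1$. A \emph{site} consists of a point of the plane and one or two \emph{ports}; it is called \emph{simple} or \emph{double} accordingly. Each port $p$ carries a nonzero vector $t_p$. The port $p$ of a simple site \emph{faces} a vector $d$ if $[t_p,d]>0$. At a double site with ports $p$ and $p'$, the port $p$ \emph{faces} $d$ if
\begin{equation}\label{E:faces}
\bigl|[t_{p'},d]\bigr|<\eps\,[t_p,d].
\end{equation}
The purpose of \eqref{E:faces} is that $[x\,t_p+x'\,t_{p'},d]$ then depends essentially on $x$ alone. Facing is an open condition. It is preserved when $d$ is multiplied by a positive number, and when a linear map of positive determinant is applied to all the vectors involved. No port faces the zero vector, and at most one port of a site faces any given vector.

Ports $p$ and $q$, located at points $c$ and $c'$, are \emph{compatible} if $p$ faces $c'-c$ and $q$ faces $c-c'$. In addition, we declare the port of a simple site to be compatible with itself. Note that two given sites have at most one compatible pair of ports.

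A \emph{kit} is a list of seven sites. Three are simple; we denote them, and also their ports, by $U$, $W^-$ and $W^+$. The other four, $S_1,\dots,S_4$, are double, and $S_i$ has a \emph{near port} $N_i$ and a \emph{far port} $F_i$. A port, which may belong to any kit, is \emph{admissible} for a kit $K$ if it is compatible with some port of each of the five sites $U,W^-,W^+,S_3,S_4$ of $K$.

\begin{proposition}\label{P:kits}
For every $0<\eps<1$ there is a family of $36$ kits such that the ports of each kit $K$ in the family satisfy all of the following.
\begin{enumerate}[(i)]
\item $U$, $W^-$, $W^+$, $N_1$ and $N_2$ are admissible for $K$.
\item $W^-$ and $W^+$ are compatible with every $N_i$; the port $N_i$ is compatible with $N_{i+1}$ for $i=1,2,3$; and $U$ is compatible with $F_3$ and $F_4$.
\item $U,F_1,\dots,F_4$ are all admissible for some kit $\overline K$ of the family.
\item $N_3$ and $W^-$ are both admissible for some kit $K^-$ of the family, and $N_4$ and $W^+$ are both admissible for some kit $K^+$ of the family.
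\end{enumerate}
\end{proposition}

\begin{proof}
We first construct two kits that satisfy (i)--(iii), and then arrange affine copies of them so as to obtain (iv).

Let $s>0$ be small. The sites of the kit $K_0$ are located at the points $(\cos\theta,\sin\theta)$ given by the following table, which also assigns a number $\tau$ to each double site.
\[
\begin{array}{c|ccccccc}
 & S_1 & U & S_3 & W^- & W^+ & S_4 & S_2\\ \hline
\theta & -2s^2 & -s^2 & -2s^6 & -s^6 & s^6 & 2s^6 & s^4\\
\tau & s & & s^3 & & & s^5 & s
\end{array}
\]
A simple site carries the tangent vector $(-\sin\theta,\cos\theta)$, so it faces the vector leading to any other point of the unit circle. At a double site, put $\sigma=\sgn\theta$, and let the near and far ports carry $(-\sigma\tau,0)$ and $(0,1)$, respectively. Then
\begin{equation}\label{E:nearfar}
\begin{aligned}
\text{the near port faces $d$}&\iff |d_1|<-\eps\sigma\tau d_2,\\
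\text{the far port faces $d$}&\iff \tau|d_2|<-\eps d_1 .
\end{aligned}
\end{equation}
The vector $d$ from the site at angle $\theta$ to the site at angle $\theta'$ satisfies
$|d_1/d_2|=\bigl|\tan\frac{\theta+\theta'}2\bigr|$.
Let $s\to0$. By \eqref{E:nearfar}, the near port eventually faces $d$ if $\sigma(\theta'-\theta)<0$ and $|\theta+\theta'|/\tau\to0$. The far port eventually faces $d$ if $|\theta'|>|\theta|$ and $|\theta+\theta'|/\tau\to\infty$. So for small $s$ the ports face the other sites as follows.
\[
\begin{array}{c|c|c}
\text{site}&\text{near port faces}&\text{far port faces}\\ \hline
S_1&\text{all six other sites}&\\
S_2&\text{all six other sites}&\\
S_3&W^-,\ W^+,\ S_2,\ S_4&U,\ S_1\\
S_4&W^-,\ W^+,\ S_3&U,\ S_1,\ S_2
\end{array}
\]
This gives (i) and (ii) for $K_0$.

Let $\overline K_0$ be the image of $K_0$, vectors included, under a half-turn about the origin. The vectors from sites of $K_0$ to sites of $\overline K_0$ tend to $(-2,0)$, so the far ports of $K_0$ face them when $s$ is small. By symmetry, every simple or far port of $K_0$ is compatible with every simple or far port of $\overline K_0$. Thus (i)--(iii) hold for both kits. We now fix $s$, and record three further facts about $K_0$, each immediate from the definitions:
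\begin{equation}\label{E:axes}
\begin{gathered}
\text{all simple and far ports face }(-1,0);\\
N_3\text{ and }W^-\text{ face }(0,1);\qquad
N_4\text{ and }W^+\text{ face }(0,-1).
\end{gathered}
\end{equation}
The same holds for $\overline K_0$ with the three directions reversed.

Identify the plane with $\mathbb C$. A \emph{lane} is one of the $18$ ordered pairs
\[
(\omega,2\omega),\qquad(\omega,-\omega),\qquad(2\omega,\omega'),\qquad(-\omega,\omega'),
\]
where $\omega$ and $\omega'$ are distinct cube roots of unity. For every lane $(c,c')$ and each of the two open half-planes bounded by the line $cc'$, there is a lane $(c',c'')$ with $c''$ in that half-plane. For lanes of the first two forms, this is because the line $\RR\omega$ separates the other two roots. For the last two forms, it is because the line $cc'$ crosses $\RR\omega'$ at $\omega'$, and so separates $2\omega'$ from $-\omega'$.

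Let $\delta>0$ be small. For each lane $(c,c')$, take the images of $K_0$ and $\overline K_0$ under the orientation-preserving affine map
\[
(x,y)\longmapsto c'+(\delta^2x+\mathrm i\,\delta^3y)(c'-c),
\]
applying its linear part to the vectors of the ports. These are our $36$ kits, and they inherit (i)--(iii).

Consider lanes $(c,c')$ and $(c',c'')$ with $(c''-c')/(c'-c)=a+\mathrm ib$, where $a,b$ are real and $b\ne0$. The vector $d$ from any site of the first lane to any site of the second is $c''-c'+O(\delta^2)$. Its preimage under the linear part of the first map is
\[
\delta^{-3}\bigl(O(\delta),\ b+O(\delta^2)\bigr),
\]
whose direction tends to $(0,\sgn b)$. The preimage of $-d$ under the linear part of the second map is
\[
\delta^{-2}\bigl(-1+O(\delta^2),\ O(\delta)\bigr),
\]
whose direction tends to $(-1,0)$. Hence, for small $\delta$, every port of the first lane whose original faces $(0,\sgn b)$ is compatible with every port of the second lane whose original faces $(-1,0)$. By \eqref{E:axes}, it is then admissible for the copy of $K_0$ in the second lane. Both signs of $b$ are available, so (iv) follows from \eqref{E:axes}.
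\end{proof}

\section{Splitting a Region}\label{S:split}

In this section and the next, $D$ is a \emph{triangulated disc}: a plane graph whose outer face is bounded by a cycle and whose other faces are triangles. We assume that each vertex $v$ has a nonnegative integer \emph{level} $\ell(v)$, and that each vertex $v$ not on the outer cycle has a specified neighbor of level $\ell(v)-1$, its \emph{parent}.

A \emph{region} is a cycle of $D$ that has at least one vertex inside it and no chord inside it. An \emph{arc} of a cycle is a nonempty set of consecutive vertices. If $Y$ is a set of vertices inside a region $C$, then $C+Y$ denotes the plane graph consisting of $C$, $Y$, and all edges from $Y$ to $Y\cup V(C)$.

The next lemma is a version of the tripod construction of~\cite{DJMMUW,PS}. We stop each leg as soon as it reaches a \emph{neighbor} of the boundary, so that few of its vertices are adjacent to the boundary.

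\begin{lemma}\label{L:tripod}
Let $C$ be a region partitioned into three arcs. There is a set $Y$ of vertices inside $C$ such that $D[Y]$ is connected, $Y$ has a neighbor in each arc, and $C+Y$ is $2$-connected. Moreover, $Y$ has at most three vertices on each level, and at most three vertices with a neighbor on $C$.
\end{lemma}

\begin{proof}
Color the three arcs with three different colors. If a vertex inside $C$ has a neighbor on $C$, give it the color of one such neighbor. Give every other vertex inside $C$ the color of its parent. From each vertex $v$ inside $C$, follow parents up to the first vertex (possibly $v$) that has a neighbor on $C$. This gives a monochromatic path $P_v$ inside $C$, with at most one vertex on each level.

By Sperner's Lemma, some triangular face inside $C$ has corners of all three colors. Since $C$ is a region, at least one corner is inside $C$. Let $Y$ be the union of the paths $P_v$ over the corners $v$ inside $C$. The three corners are joined to $C$ by disjoint monochromatic paths, where a corner on $C$ gives a trivial path. Together with $C$ and the triangle, these paths form a $2$-connected spanning subgraph of $C+Y$. The other assertions are immediate.
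\end{proof}

\begin{lemma}\label{L:split}
Let $C$ be a region partitioned into two arcs $A$ and $B$, and let $e,e'$ be the two edges of $C$ between them. There are disjoint nonempty sets $Y_1,\dots,Y_m$ of vertices inside $C$, with union $Y$, for which the following hold.
\begin{enumerate}[(a)]
\item Each $Y_i$ has at most three vertices on each level, and at most three vertices with a neighbor on $C$. No edge joins $Y_i$ to $Y_j$ when $|i-j|\ge2$.
\item $D[Y]$ is connected and contains the third corners $o$ and $o'$ of the faces inside $C$ at $e$ and $e'$.
\item Each bounded face of $C+Y$ that contains a vertex of $D$ is bounded by a region, called a \emph{subregion}. Each subregion can be \emph{assigned} to a set $Y_i$ that it meets, in such a way that its vertices lie in $V(C)\cup Y_{i-1}\cup Y_i$, where $Y_0=\varnothing$.
\item If a subregion meets $C$, then the common vertices form an arc of the subregion, and they lie either all in $A$ or all in $B$.
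\end{enumerate}
\end{lemma}

\begin{proof}
We use the following remark. Suppose that $X$ induces a connected graph inside a region $C'$, and that $C'+X$ is $2$-connected. Then each bounded face of $C'+X$ is bounded by a cycle that meets $X$ and has no chord inside it. If this cycle meets $C'$, it does so in a single path, possibly trivial, whose ends have neighbors in $X$ and whose internal vertices do not. We call this path the \emph{base} of the face. The remark holds because a spanning tree of $D[X]$ and the edges from $X$ to $C'$ divide the disc into sectors, each meeting $C'$ in such a path.

We construct sets $Y_i$ and cycles $C_i$, starting with $C_0=C$. For $i\ge1$, the cycle $C_i$ will be the boundary of the bounded face of $C_{i-1}+Y_i$ at $e'$, and it will consist of three arcs, contained in $A$, $B$ and $Y_i$. The boundaries of the other bounded faces of $C_{i-1}+Y_i$ that contain vertices will be the subregions assigned to $Y_i$.

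Since $C$ is a region, $o$ is inside $C$. Put $Y_1=\{o\}$. The face of $C+Y_1$ at $e$ is an empty triangle with base $e$. Every other base either contains $e'$ or lies within one of $A$ and $B$. So $C_1$ and the subregions assigned to $Y_1$ have the required form.

Now let $i\ge2$, and suppose that $C_{i-1}$ has a vertex inside it. Its arcs are $A'\subseteq A$, $B'\subseteq B$ and $Z\subseteq Y_{i-1}$. Apply Lemma~\ref{L:tripod} to these arcs to obtain $Y_i$. No base of $C_{i-1}+Y_i$ has a whole one of the three arcs among its internal vertices. Consequently the base containing $e'$ avoids $Z$, and so $C_i$ has the required form. For the same reason, every other base avoids $A'$ or avoids $B'$. Such a base is a subpath of the path formed by $Z$ and one of $A',B'$. This gives (c) and (d) for the subregions assigned to $Y_i$.

We stop when $C_m$ has no vertex inside it. Then $C_m$ is the triangle at $e'$, so $o'\in Y_m$. For $i\ge2$ the set $Y_i$ has a neighbor in $Y_{i-1}$, which gives (b). Finally, $Y_i$ lies inside $C_{i-1}$, so all its neighbors in $V(C)\cup Y_1\cup\dots\cup Y_{i-1}$ lie on $C_{i-1}$. Together with Lemma~\ref{L:tripod}, this gives (a).
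\end{proof}

\section{Obstacle Number, Part I: Addresses}\label{S:label}

Fix a family of kits as in Proposition~\ref{P:kits}. We will partition $V(D)$ into nonempty \emph{parts}, numbered $1,2,\dots$. A \emph{word} is a nonempty, strictly increasing sequence of part numbers. We write $|w|$ for the length of a word $w$, and $wy$ for $w$ followed by $y$.

We write $w'\preceq_k w$ if $0\le|w|-|w'|\le k$ and $w'$ agrees with the initial segment of $w$ of length $|w'|$, except that their last entries may differ by $1$. Note that $\preceq_0$ is symmetric, and that $w'\preceq_k w$ implies $w'\preceq_{k+1}wy$.

\begin{proposition}\label{P:label}
We can partition $V(D)$ into parts, give each vertex $v$ a site, and give $v$ a word $w_p(v)$, its \emph{address}, at each port $p$ of that site, so that the following hold.
\begin{enumerate}[(L1)]
\item Part $1$ is the outer cycle. Its vertices all have the same simple site and the address $(1)$. Every other part has at most three vertices on each level. Each address of a vertex ends with the number of its part.
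\item The ends of each edge can be named $u$ and $v$ so that their sites have compatible ports $p$ and $q$ with $w_p(u)\preceq_{41}w_q(v)$.
\item There is a nondecreasing function $\rho$, defined on the part numbers greater than $1$, with the following property. If a vertex has a double site and its near address is $\pi y$, where $y$ is its part number, then its far address is $\pi\,\rho^3(y)\,\rho^2(y)\,\rho(y)\,y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We maintain a first-in, first-out queue of regions with disjoint interiors. The vertices not yet labelled are exactly those inside the queued regions. Each queued region $C$ carries a kit $K$, a word $w$, and a choice of one \emph{exposed} port for each vertex of $C$. While we discuss $C$, the address of one of its vertices means the address at the exposed port, and the names of sites and ports refer to $K$. A vertex of $C$ is \emph{good} if its exposed port is admissible for $K$, and \emph{bad} if its exposed port is $N_3$ or $N_4$. No vertex is both, since no port of a double site is compatible with a port of the same site. Items (i)--(iv) below are those of Proposition~\ref{P:kits}.

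Each queued region has one of four types.

\smallskip\noindent
\emph{Type $0$.} Every vertex of $C$ is good or bad. The number $j$ of bad vertices is at most $36$, and every address on $C$ is $\preceq_{37-j}w$.

\smallskip\noindent
\emph{Type $k$, for $k=1,2,3$.} The region is partitioned into arcs $A$ and $B$, and $w=\pi y_1\cdots y_k$, where $\pi$ is a word and $y_i=\rho(y_{i+1})$ for $i<k$. The vertices of $A$ are good, and their addresses are $\preceq_{37}\pi$. The addresses on $B$ are $\preceq_0w$. Furthermore:
\begin{itemize}
\item if $k=1$, every vertex of $B$ is good or bad, and at most $36$ are bad;
\item if $k=2$, every vertex of $B$ exposes $W^+$;
\item if $k=3$, every vertex of $B$ exposes $U$.
\end{itemize}
In all four types, every address on $C$ is $\preceq_{40}w$.

To begin, choose any kit, and give each vertex of the outer cycle the site $W^+$ of that kit and the address $(1)$. The chords of the outer cycle divide the disc into cycles with no chord inside. Those that enclose a vertex enter the queue, with the chosen kit, the word $(1)$, and type $0$.

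In each step we remove the first region $C$ from the queue and apply Lemma~\ref{L:split} to it, with arcs specified below. The sets $Y_1,\dots,Y_m$ become parts and receive the next $m$ numbers, in order. We call their vertices \emph{new}. For each of these part numbers $y$, we let $\rho(y)$ be the last entry of $w$. The subregions then enter the queue in the order of the parts to which they are assigned. The word of a subregion will always end with the number of that part. Thus the last entries of the words are nondecreasing along the queue, and so $\rho$ is nondecreasing.

In every subregion, the vertices of $C$ keep their exposed ports. Unless we say otherwise, a new vertex in part $y$ has the address $wy$, and a subregion assigned to part $y$ has the word $wy$ and the kit $K$. By Lemma~\ref{L:split}(c), the new vertices on that subregion then have addresses $\preceq_0wy$.

In each case we must check (L2) for the edges joining a new vertex to a new vertex or to $C$, and we must give each subregion a type. In Cases 1--3 all new vertices receive the same simple site, and by (i) and (ii) its port is compatible with every port exposed on $C$. In those cases (L2) follows at once from Lemma~\ref{L:split}(a) and the choice of addresses.

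\smallskip\noindent
\emph{Case 1: $C$ has type $0$ and has a bad vertex $a$.}
Split $C$ into $\{a\}$ and the remaining arc. Suppose that $a$ exposes $N_3$; for $N_4$, replace $W^-$ and $K^-$ by $W^+$ and $K^+$. Give all new vertices the site $W^-$. On a subregion with word $wy$, all addresses are $\preceq_{38-j}wy$. A subregion avoiding $a$ has at most $j-1$ bad vertices, so it has type $0$. A subregion containing $a$ contains no other vertex of $C$, by Lemma~\ref{L:split}(d). We give it the kit $K^-$. By (iv) all its vertices are then good, and since $38-j\le37$, it has type $0$.

\smallskip\noindent
\emph{Case 2: $C$ has type $0$ and has no bad vertex.}
Split $C$ into any two arcs, and give all new vertices the site $W^+$. A subregion that meets $C$ has type $1$, where $\pi=w$ and the arc $A$ consists of its vertices on $C$. The other subregions have type $0$.

\smallskip\noindent
\emph{Case 3: $C$ has type $k\in\{1,2\}$.}
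Use the given arcs $A$ and $B$. Give all new vertices the site $W^+$ if $k=1$, and the site $U$ if $k=2$. A subregion that meets $A$ consists of an arc in $A$ and an arc of new vertices. It has type $k+1$, with the same $\pi$. Any other subregion consists of new vertices and vertices of $B$. At most $36$ of these are bad, the rest are good, and their addresses are $\preceq_1wy$. So it has type $0$.

\smallskip\noindent
\emph{Case 4: $C$ has type $3$.}
This is the step that shortens the words. Use the given arcs $A$ and $B$. By Lemma~\ref{L:split}(b) there is a shortest path $P$ from $o$ to $o'$ in $D[Y]$, possibly a single vertex. It is an induced path of $D$. Extend it through the two triangles at $e$ and $e'$ to a curve joining the midpoints of these edges. The curve divides the disc bounded by $C$ into an \emph{$A$-side} and a \emph{$B$-side}; we regard the vertices of $P$ as lying on neither side. No edge inside $C$ joins the two sides. The interior of each subregion lies on one side, and its vertices lie on that side or on $P$.

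Call a vertex of $P$ \emph{touching} if it has a neighbor on $C$. Number the vertices of $P$ consecutively. An even vertex receives the site $S_4$ if it is touching, and $S_2$ otherwise. An odd vertex receives $S_3$ if it or one of its neighbors on $P$ is touching, and $S_1$ otherwise. Thus every touching vertex has site $S_3$ or $S_4$, and the ends of each edge of $P$ have sites $S_i$ and $S_{i+1}$ for some $i$.

Let $\overline U$ denote the site $U$ of the kit $\overline K$. We label a new vertex in part $y$ as follows.
\[
\begin{array}{c|c|c}
\text{position}&\text{site}&\text{address}\\ \hline
\text{$A$-side}&W^+&\pi y\\
\text{on $P$}&S_i\text{ as above}&\pi y\text{ at }N_i,\quad wy\text{ at }F_i\\
\text{$B$-side}&\overline U&wy
\end{array}
\]
Since $w=\pi y_1y_2y_3$ and $\rho(y)=y_3$, this agrees with (L3).

We check (L2). Adjacent new vertices lie in parts $y,y'$ with $|y-y'|\le1$. If neither is on the $B$-side, we use $W^+$ and near ports. These are compatible by (ii), because $P$ is induced, and the addresses are $\pi y$ and $\pi y'$. If one is on the $B$-side, we use $\overline U$ and far ports. These are compatible by (iii), and the addresses are $wy$ and $wy'$.

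A new neighbor of a vertex $u\in A$ has site $W^+$, $S_3$ or $S_4$. Since $u$ is good, one of the ports of that site is compatible with the exposed port of $u$. It does not matter which, because the address of $u$ is both $\preceq_{41}\pi y$ and $\preceq_{41}wy$. A new neighbor of a vertex $u\in B$ has site $\overline U$, $S_3$ or $S_4$. The ports $\overline U$, $F_3$ and $F_4$ are compatible with $U$ by (iii) and (ii), and the address of $u$ is $\preceq_1wy$.

Finally, consider a subregion assigned to $Y_i$, and let $y$ be the number of this part. If the subregion lies on the $B$-side, we give it the kit $\overline K$ and the word $wy$, and we expose the far ports on $P$. All its vertices are good, by (iii) and by (i) applied to $\overline K$. Their addresses are $\preceq_1wy$, so it has type $0$.

If the subregion lies on the $A$-side, we give it the kit $K$ and the word $\pi y$, and we expose the near ports on $P$. Its new vertices have addresses $\preceq_0\pi y$. By (i) they are good, except for those with site $S_3$ or $S_4$, which are bad. Each bad vertex lies in $Y_{i-1}\cup Y_i$, and is equal or adjacent on $P$ to a touching vertex. By Lemma~\ref{L:split}(a), that touching vertex lies in some $Y_{i'}$ with $i-2\le i'\le i+1$, and these sets contain at most $12$ touching vertices. So there are at most $36$ bad vertices. The subregion therefore has type $1$, with the same $\pi$, if it meets $A$, and type $0$ otherwise.

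\smallskip
Each step labels at least one vertex, so the process ends with every vertex labelled. Edges between vertices of the outer cycle clearly satisfy (L2), and every other edge was checked in the step that completed the labelling of its ends.
\end{proof}

\section{Obstacle Number, Part II: Coordinates}\label{S:proof}

We now read the addresses as numbers and apply Lemma~\ref{L:clusters}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $G$ have Euler genus $g$. By adding vertices and edges, extend $G$ to a simple graph $H$ that triangulates a surface of Euler genus $g$. We do not need $G$ to be an induced subgraph of $H$. Let $n$ be the order of $H$, and put
\[
b=\max\{3,2g\},\qquad M=100n^2,\qquad \lambda=1+\frac1n,\qquad \eps=\frac1{3M^n}.
\]
Take the kits of Proposition~\ref{P:kits} for this $\eps$. They have $252$ sites in all.

\smallskip\noindent
\emph{Labelling $H$.}
Fix a breadth-first search tree $T$ of $H$. Let $\ell(v)\le n-1$ be the distance of $v$ from the root, and take parents in $T$. The levels of adjacent vertices differ by at most $1$. If $g=0$, let $Z$ be a facial triangle containing the root, and let $D$ be $H$ drawn with outer cycle $Z$.

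If $g>0$, we use a tree-cotree decomposition; see Eppstein~\cite{Epp} or~\cite{DJMMUW}. Choose a spanning tree of the dual graph that crosses no edge of $T$. By Euler's formula, exactly $g$ edges of $H$ are neither in $T$ nor crossed by the dual tree. Let $Z$ consist of these edges and the paths in $T$ from their ends to the root. The complement of $Z$ in the surface is an open disc, and cutting along $Z$ gives a triangulated disc $D$. Its outer cycle consists of copies of the vertices of $Z$, and its other vertices are those of $H-V(Z)$. The graph $D$ is simple: two parallel edges would be the two copies of an edge of $Z$, whereas the outer cycle has length at least $6$. Levels and parents are inherited from $H$.

In both cases $Z$ has at most $b$ vertices on each level. Apply Proposition~\ref{P:label} to $D$. All vertices of the outer cycle receive the same label, so we obtain a labelling of $H$ that satisfies (L2) and (L3). There are at most $n$ parts, each with at most $b$ vertices on each level. In particular, all words have length at most $n$ and entries at most $n$.

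\smallskip\noindent
\emph{Turning addresses into numbers.}
For a word $w=y_1\cdots y_k$ put
$\nu(w)=M^k+\sum_{i=1}^ky_iM^{k-i}$,
and for each port $p$ of the site of $v$ put
\[
x_p(v)=\lambda^{\ell(v)}\,\nu\bigl(w_p(v)\bigr).
\]
If $|w_p(v)|=k$, then
\begin{equation}\label{E:range}
\lambda^{\ell(v)}M^k\le x_p(v)\le\Bigl(1+\frac1{2n}\Bigr)\lambda^{\ell(v)}M^k<3M^k .
\end{equation}
Hence these numbers are ordered first by the length of the address, then by level, and then lexicographically by address. Two of them that differ in length or in level are at least $M/(2n)\ge25$ apart. By (L3), the near numbers and the far numbers therefore put the vertices with double sites in the same order. Here we use that $y<y'$ implies $\rho^i(y)\le\rho^i(y')$.

Let $uv$ be an edge, with ports $p,q$ as in (L2), and put $r=|w_q(v)|-|w_p(u)|$. Then $|\nu(w_p(u))-M^{-r}\nu(w_q(v))|\le2$. Multiplying by $\lambda^{\ell(u)}<3$ gives
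\begin{equation}\label{E:edge}
|x_p(u)-\gamma\,x_q(v)|\le6,\qquad\text{where }\gamma=\lambda^{\ell(u)-\ell(v)}M^{-r}\le2 .
\end{equation}

\smallskip\noindent
\emph{Choosing the classes.}
The \emph{color} of a vertex consists of its site, its level modulo $3$, the length of its shortest address modulo $83$, its part number modulo $25$, and a number in $\{1,\dots,b\}$ that distinguishes it from the other vertices of the same part and level. The number of colors is at most
\[
\kappa=252\cdot3\cdot83\cdot25\cdot b<2^{21}b .
\]
If $u\ne u'$ have the same color, then at each port $p$ of their site
\begin{equation}\label{E:sep}
|x_p(u)-x_p(u')|\ge25 .
\end{equation}
We have seen this when the lengths or the levels differ. Otherwise $u$ and $u'$ lie in different parts, so the two values of $\nu$ are distinct integers. They are congruent modulo $25$, because $25$ divides $M$.

Adjacent vertices have different colors. Indeed, if the ends of an edge had the same color, then their common site would be simple, and \eqref{E:edge} would hold with $p=q$ and $\gamma=1$, contrary to \eqref{E:sep}.

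Put two vertices of $G$ in the same class if they have the same color and the same set of colors appears on their neighbors in $G$. This partitions $V(G)$ into at most $\kappa2^\kappa$ independent sets $V_1,V_2,\dots$.

Suppose that $V_i$ and $V_j$ are linked in $G$. Choose an edge between them, and name the classes so that its ends $u\in V_i$ and $v\in V_j$ satisfy \eqref{E:edge}. The sites determine the ports $p$ and $q$. The colors also determine the difference of the levels, which lies between $-1$ and $1$, and the difference of the address lengths, which lies between $-41$ and $41$. So \eqref{E:edge} holds, with the same $p$, $q$ and $\gamma$, for every edge whose ends have these two colors. Now let $u\in V_i$ and $v\in V_j$ be nonadjacent in $G$. By the definition of the classes, $v$ has a neighbor $u'$ in $G$ with the same color as $u$. Since $u'\ne u$, the inequalities \eqref{E:edge} and \eqref{E:sep} give
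\begin{equation}\label{E:nonedge}
|x_p(u)-\gamma\,x_q(v)|\ge19 .
\end{equation}

\smallskip\noindent
\emph{Placing the vertices.}
We give each class $V_i$ its own slightly perturbed copy of its site, located at a point $c_i$, with all the $c_i$ distinct. For a double site any small perturbation will do. For a simple site at $c$ with vector $t$, let $t^\perp$ be $t$ turned counterclockwise through a right angle. We use the point $c_i=c+\zeta_it+\zeta_i^2t^\perp$ and the vector $t+2\zeta_it^\perp$, where the $\zeta_i$ are distinct small numbers. For two classes with this site,
\[
[t+2\zeta_it^\perp,\ c_j-c_i]=|t|^2(\zeta_j-\zeta_i)^2>0 .
\]
Since facing is an open condition, for every linked pair as above the copy of $p$ now faces $c_j-c_i$, and the copy of $q$ faces $c_i-c_j$.

For $v\in V_i$ put $z_v=\sum_p x_p(v)\,t_p$, where the sum is over the one or two ports of the copy belonging to $V_i$. For a linked pair, put $a=[t_p,c_j-c_i]$ and $a'=[t_q,c_i-c_j]$; both are positive. By \eqref{E:range}, all the numbers $x_p(v)$ are less than $1/\eps$. So \eqref{E:faces} gives, in the notation of Lemma~\ref{L:clusters},
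\[
|f_{ij}(u)/a-x_p(u)|\le1\quad(u\in V_i),
\qquad
|f_{ji}(v)/a'-x_q(v)|\le1\quad(v\in V_j).
\]
Order each class by its numbers $x_p$; we saw that the order does not depend on $p$. Condition (a) of Lemma~\ref{L:clusters} then follows from \eqref{E:sep}. By \eqref{E:edge} and \eqref{E:nonedge}, the number
\[
|f_{ij}(u)/a-\gamma f_{ji}(v)/a'|
\]
is at most $9$ when $uv$ is an edge of $G$, and at least $16$ when it is not. So condition (b) holds with $\alpha=1/(10a)$ and $\beta=\gamma/(10a')$. We conclude that
\[
\obs(G)\le(\kappa2^\kappa)^2\le2^{4\kappa}\le2^{2^{23}b}\le\bigl(2^{2^{25}}\bigr)^{g+1}.\qedhere
\]
\end{proof}

\section{Open questions}

By Theorem~\ref{T:main}, the obstacle numbers of planar graphs have a maximum. The examples of Berman \textit{et al.}~\cite{Berman} show that it is at least $2$, and our proof gives no realistic estimate of it.

\begin{question}
What is the largest obstacle number of a planar graph? How does the maximum for graphs of Euler genus $g$ grow with $g$?
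\end{question}

The addresses in Section~\ref{S:label} are shortened along induced paths, and our assignment of double sites relies on these separators being bipartite. Graphs of bounded treewidth need not have separators of this kind.

\begin{question}
Is the obstacle number bounded on the graphs of treewidth at most $k$, for each $k$? Is it bounded on every proper minor-closed class?
\end{question}

The obstacles that we place between two classes are segments, but those within a class need not be convex. Fulek, Saeedi, \& Sar{\i}\"oz~\cite{FSS} proved that five convex obstacles suffice for every outerplanar graph.

\begin{question}
Does every planar graph have an obstacle representation with a bounded number of convex obstacles?
\end{question}

\end{document}
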